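\documentclass{scrartcl}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rk}{rk}

\title{The Riemann singularity theorem for an arbitrary integral curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ be an integral projective curve with arbitrary singularities, and let $\Theta$ be the theta divisor in its compactified Jacobian $J$. We show that the multiplicity of $\Theta$ at a sheaf $F$ is $h^0(F)$ times the multiplicity of $J$ at $F$. Casalaina-Martin and Kass proved this formula for nodal curves and suggested that it should hold more generally.

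The formula follows from a description of tangent cones, which extends Kempf's theorem on the varieties $W_d$ to torsion free sheaves of any rank on any integral curve, in any characteristic.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Let $C$ be an integral projective curve of arithmetic genus $g$ over an algebraically closed field $k$. Write $J^d$ for its compactified Jacobian in degree $d$, the projective scheme parametrising torsion free sheaves $F$ of rank 1 with $\chi(F) = d+1-g$ \cite{AK}. For $0 \le d \le g-1$, the sheaves with a nonzero section form a closed subscheme $W_d \subset J^d$. The theta divisor is $\Theta = W_{g-1}$.

If $C$ is nonsingular, Riemann's singularity theorem says that $\Theta$ has multiplicity $h^0(F)$ at $F$, and Kempf \cite{Kempf} found the corresponding formula for every $W_d$. If $C$ is singular, then so is $J^d$, and it is reducible as soon as $C$ has a nonplanar singularity \cite{KK, Rego}. The next result shows that the only effect of this on the two formulas is to multiply them by the multiplicity of $J^d$.

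\begin{prop}
\label{prop:multiplicity}
For every $F \in W_d$ we have
\[
\mult_F W_d = \binom{h^1(F)}{h^0(F)-1} \cdot \mult_F J^d.
\]
In particular
\begin{equation}
\label{eqn:RST}
\mult_F \Theta = h^0(F) \cdot \mult_F J^{g-1}.
\end{equation}
Moreover, a local equation of $\Theta$ vanishes to order exactly $h^0(F)$ at $F$.
\end{prop}
Here $\mult$ is the Hilbert--Samuel multiplicity of the local ring. Equation \eqref{eqn:RST} is the general formula suggested by Casalaina-Martin and Kass \cite{CMK}, who proved it when $C$ is nodal. We compare our result with theirs in Section \ref{sec:earlier}.

\subsection{Tangent cones}
Proposition \ref{prop:multiplicity} is the numerical part of a more precise statement, in which the rank plays no role. Let $F$ be a torsion free coherent sheaf of rank $r \ge 1$ on $C$. Put
\[
a = h^0(F), \qquad b = h^1(F), \qquad c = b-a+1,
\]
and assume that $1 \le a \le b$. Let $(R,\fm)$ be the miniversal deformation ring of $F$. The cohomology of the versal family is computed by a complex
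\[
R^a \xrightarrow{\ A\ } R^b,
\]
where $A$ has entries in $\fm$. The locus of deformations with a nonzero section is cut out by the ideal $I \subset R$ of $a \times a$ minors of $A$.

Let $G = \gr R = \bigoplus_n \fm^n/\fm^{n+1}$, so that $\Spec G$ is the tangent cone of the deformation space. Reducing $A$ modulo $\fm^2$ gives a matrix $A_1$ with entries in $G_1$, and we let $I_1 \subset G$ be its ideal of $a \times a$ minors. For a Noetherian local ring $(B,\fn)$ with residue field $k$, we write $H_B(t) = \sum_n \dim_k(\fn^n/\fn^{n+1})\,t^n$.

\begin{thm}\leavevmode
\label{thm:main}
\begin{enumerate}[(i)]
\item \label{main:cone} We have $\gr(R/I) = G/I_1$. The Eagon--Northcott complexes of $A$ and $A_1$ are free resolutions of $R/I$ over $R$ and of $G/I_1$ over $G$.
\item \label{main:hilbert} We have
\[
H_{R/I}(t) = (1-t)^{c}\left(\sum_{i=0}^{a-1}\binom{b-a+i}{i}t^i\right) H_R(t).
\]
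Furthermore $\dim R/I = \dim R - c$, $\depth R/I = \depth R - c$, and
\[
\mult R/I = \binom{b}{a-1}\cdot \mult R.
\]
\item \label{main:normal} The ring $G/I_1$ is reduced if and only if $G$ is reduced, and it is normal if and only if $G$ is normal.
\end{enumerate}
\end{thm}
We do not assume that $R$ is reduced, equidimensional or Cohen--Macaulay. When $r = 1$, the rings $R$ and $R/I$ are the completed local rings of $J^d$ and $W_d$ at $F$, so part (\ref{main:hilbert}) gives the multiplicities in Proposition \ref{prop:multiplicity}. When $a = b$, part (\ref{main:cone}) says that $\det A_1$ is a nonzerodivisor in $G$. In particular $\det A$ has order $a$, which is the last claim of that proposition.

\subsection{The idea of the proof}
On a singular space, the multiplicity of a Cartier divisor is not determined by the order of its equation. For instance, on the cuspidal curve $y^2 = x^3$ both $x$ and $y$ have order 1 at the origin, but they define divisors of multiplicity 2 and 3. To prove \eqref{eqn:RST}, one must therefore show that $\det A_1$ does not vanish identically on any top-dimensional component of $\Spec G$. We have no description of these components.

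We avoid them by enlarging the versal family. Modifying it at finitely many nonsingular points of $C$ gives a family over a power series ring $R[[s]]$, whose cohomology is computed by a matrix with linear part
\[
A_1 + M(s).
\]
The matrix $M(s)$ depends only on the values of sections at the chosen points, and so it behaves as it would on a nonsingular curve. This forces the degeneracy locus of $A_1 + M(s)$ to have the expected codimension over \emph{every} point of $\Spec G$, and hence to be flat over $\Spec G$. On the other hand, versality shows that the enlarged family differs from the original one only by an automorphism of $R[[s]]$. What we learn about $A_1 + M(s)$ thus applies to $A_1$.

\subsection{Variants}
The same method applies to two other kinds of moduli space.

\subsubsection{Stable sheaves of higher rank}
The completed local ring of a moduli space of sheaves at a stable point is the deformation ring of the corresponding sheaf \cite[Thm.\ 4.5.1]{HL}. Let $U$ be the moduli space of stable torsion free sheaves on $C$ of rank $r$ and Euler characteristic 0, and let $\Theta_r \subset U$ be the generalised theta divisor. Theorem \ref{thm:main} then gives
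\[
\mult_F \Theta_r = h^0(F)\cdot \mult_F U \qquad \text{for all } F \in \Theta_r.
\]

\subsubsection{Sheaves with moving support}
In rank 1, we may also let the curve move in an ambient space.
\begin{thm}
\label{thm:moving}
Suppose that $C$ is a closed subscheme of a projective $k$-scheme $X$ and that $F$ has rank 1 on $C$. Then Theorem \ref{thm:main} also holds with $R$ the miniversal deformation ring of $F$ as an $\cO_X$-module.
\end{thm}
Only the construction in Section \ref{sec:modification} has to be adjusted, and we explain the change there.

\subsection{Applications to special linear systems}
We return to the loci $W_d \subset J^d$. For a Gorenstein curve, the multiplicity of $J^d$ can be read off from the Hilbert schemes of points $C^{[n]}$. This makes \eqref{eqn:RST} explicit in the following cases.
\begin{prop}
\label{prop:explicit}
Let $C$ be Gorenstein and let $F \in \Theta$. If $Z \in C^{[n]}$ is a subscheme whose ideal sheaf is locally isomorphic to $F$, then
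\[
\mult_F\Theta = h^0(F)\cdot\mult_Z C^{[n]}.
\]
If $F$ fails to be invertible exactly at $q_1,\ldots,q_n$, and each stalk $F_{q_i}$ is isomorphic to the maximal ideal of $\cO_{C,q_i}$, then
\[
\mult_F\Theta = h^0(F)\prod_{i=1}^n \mult_{q_i} C.
\]
\end{prop}
At a node or an ordinary cusp, every nonfree torsion free module of rank 1 is isomorphic to the maximal ideal. Hence the formula $\mult_F\Theta = 2^n h^0(F)$ of \cite{CMK} holds at every point of $\Theta$ for curves with nodes and cusps.

We also obtain extensions of two classical statements, the second of which is Martens' inequality \cite{Martens}. Let $W^j_d \subset J^d$ be the set of sheaves with $h^0 \ge j+1$.
\begin{prop}
\label{prop:special}
Let $C$ be any integral projective curve, and let $0 \le d \le g-1$.
\begin{enumerate}[(i)]
\item \label{special:sing} The scheme $W_d$ is nonsingular at $F$ if and only if $h^0(F) = 1$ and $J^d$ is nonsingular at $F$.
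\item \label{special:martens} If $j \ge 0$ and $W^j_d$ is nonempty, then $\dim W^j_d \le \dim J^d - (g-d+2j)$.
\end{enumerate}
\end{prop}
For a locally planar curve we have $\dim J^d = g$ \cite{AIK}, and the bound takes its usual form $\dim W^j_d \le d-2j$.

\subsection{Relation to earlier work}
\label{sec:earlier}
For line bundles on a nonsingular curve, Theorem \ref{thm:main} is due to Kempf \cite{Kempf}. The use of a two-term complex, and the linear algebra of Section \ref{sec:onegeneric}, come from his paper. The latter was developed further by Eisenbud \cite{Eisenbud88}, whose term ``1-generic'' we use. For stable vector bundles on a nonsingular curve, the multiplicity of the theta divisor was computed by Laszlo \cite{Laszlo}, and tangent cones to Brill--Noether loci were studied by Casalaina-Martin and Teixidor i Bigas \cite{CMT}. In all these cases $R$ is regular.

The problem of extending Riemann's theorem to compactified Jacobians was raised by Caporaso \cite{Caporaso}. The closest earlier result is that of Casalaina-Martin and Kass \cite{CMK}. They treat integral nodal curves, where $R$ is known explicitly, and they bound the multiplicity by restricting to test arcs. Deforming a sheaf at nonsingular points in order to test its sections is a standard device, used in their paper and in the nonsingular case. Our contribution is to apply it to the whole versal family at once, so that no knowledge of $R$ is required. That global and local deformations of a sheaf differ by a smooth factor was shown by Fantechi, G\"ottsche and van Straten \cite{FGvS}; Lemma \ref{lem:automorphism} is a statement of the same kind.

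We do not give a closed formula for $\mult_F J^d$ at an arbitrary sheaf. Nor do we treat reducible curves, which are also considered in \cite{Caporaso}, and for which Lemma \ref{lem:points} can fail.

\subsection{Plan of the paper}
Section \ref{sec:definitions} constructs the matrices $A$ and $M$, and ends with the statement that $M$ is 1-generic. Granting this, we prove Theorem \ref{thm:main} in Section \ref{sec:proofofmain}. The facts we need about the Eagon--Northcott complex are recalled in Section \ref{sec:EN}, and the 1-genericity of $M$ is proved in Section \ref{sec:proofofgeneric}. Section \ref{sec:onegeneric} contains two lemmas on 1-generic matrices. Propositions \ref{prop:explicit} and \ref{prop:special} are proved in Section \ref{sec:applications}.

\section{Definition of the two matrices}
\label{sec:definitions}

\subsection{The versal family of $F$}
A deformation of $F$ over a local Artinian $k$-algebra $B$ with residue field $k$ is a $B$-flat coherent sheaf on $C \times \Spec B$, together with an identification of its closed fibre with $F$. By Schlessinger's theorem \cite{Schlessinger}, the functor of isomorphism classes of deformations has a hull. Thus there is a complete Noetherian local $k$-algebra $(R,\fm)$, with a compatible system of deformations $F_n$ over $R/\fm^{n+1}$, such that the following hold.
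\begin{itemize}
\item[(V1)] Pulling back gives a bijection between local $k$-algebra homomorphisms $R \to k[\epsilon]$ and isomorphism classes of deformations over $k[\epsilon]$, where $\epsilon^2 = 0$.
\item[(V2)] Let $(B,\fn)$ be a complete Noetherian local $k$-algebra with residue field $k$, and let $F_n'$ be a compatible system of deformations over $B/\fn^{n+1}$. Then there is a local $k$-algebra homomorphism $R \to B$ along which each $F_n$ pulls back to a deformation isomorphic to $F_n'$.
\end{itemize}
By Grothendieck's existence theorem, the $F_n$ are the restrictions of an $R$-flat coherent sheaf $\cF$ on $C \times \Spec R$.

\subsection{Definition of $A$}
\label{sec:A}
There is a bounded complex of finite free $R$-modules whose tensor product with any $R$-module $Q$ computes $H^*(\cF\otimes_R Q)$, functorially in $Q$ and compatibly with connecting homomorphisms \cite[\S 5]{Mumford}. As $R$ is local, we may split off acyclic summands until the differentials vanish modulo $\fm$. The $i$-th term then has rank $h^i(F)$, so the complex is
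\[
R^a \xrightarrow{\ A\ } R^b,
\]
with $k^a = H^0(F)$ and $k^b = H^1(F)$.

A tangent vector $v : R \to k[\epsilon]$ sends $A$ to $\epsilon A_1(v)$, where $A_1(v)$ is a matrix over $k$. If $F_v$ is the corresponding deformation, then
\begin{equation}
\label{eqn:connecting}
A_1(v) : H^0(F) \to H^1(F)
\end{equation}
is the connecting homomorphism of the sequence $0 \to F \xrightarrow{\epsilon} F_v \to F \to 0$.

Suppose that $r = 1$. Since $J^d$ is a fine moduli space of simple sheaves \cite{AK}, we may take $R = \widehat{\cO}_{J^d,F}$. The scheme $W_d$ is defined by the $(g-1-d)$-th Fitting ideal of the first higher direct image of a universal sheaf. We have $g-1-d = b-a$, and the $(b-a)$-th Fitting ideal of the cokernel of $A$ is $I$. Hence $\widehat{\cO}_{W_d,F} = R/I$.

\subsection{Definition of $M$}
\label{sec:modification}
Let $\omega$ be the dualising sheaf of $C$. It is torsion free of rank 1, and for every coherent sheaf $E$ there is a functorial isomorphism $H^1(E)^* = \Hom(E,\omega)$. At a nonsingular point $p$, both $F$ and $\omega$ are locally free. For $\sigma \in H^0(F)$ and $\tau \in \Hom(F,\omega)$, we write $\sigma(p)$ and $\tau(p)$ for the induced vector and linear map on fibres at $p$.

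\begin{lemma}
\label{lem:points}
There are distinct nonsingular points $p_1,\ldots,p_l \in C$ with the following property. For all nonzero $\sigma \in H^0(F)$ and $\tau \in \Hom(F,\omega)$, there is an $i$ such that $\sigma(p_i) \ne 0$ and $\tau(p_i) \ne 0$.
\end{lemma}
\begin{proof}
For a nonsingular point $p$, let $Y_p \subset \PP^{a-1}\times\PP^{b-1}$ be the closed set of pairs $([\sigma],[\tau])$ such that $\sigma(p) = 0$ or $\tau(p) = 0$. As $F$ and $\omega$ are torsion free and $C$ is integral, a nonzero $\sigma$ or $\tau$ vanishes at only finitely many points. So the intersection of all the $Y_p$ is empty, and hence so is the intersection of finitely many of them.
\end{proof}

Fix such points. For each $i$, choose a nonsingular affine neighbourhood $U_i$ of $p_i$ which contains no other $p_j$, on which $F$ is free, and on which the ideal of $p_i$ is generated by a function $z_i$. Choose a basis of $F$ on $U_i$ and lift it successively to the sheaves $F_n$. By flatness, the lifts are bases of $F_n$ on $U_i$.

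Let $S_1,\ldots,S_l$ be $r\times r$ matrices whose entries are independent variables, and denote these $m = lr^2$ variables collectively by $s$. Let $\fn$ be the maximal ideal of $R[[s]]$. Put $B_n = R[[s]]/\fn^{n+1}$, and let $F_{B_n}$ be the pullback of $F_n$ to $C \times \Spec B_n$. Through the chosen basis, $S_i$ acts on $F_{B_n}$ over $U_i$. Its entries are nilpotent, so $1 + z_i^{-1}S_i$ is an automorphism of $F_{B_n}$ over $U_i \setminus \{p_i\}$.

Let $\iota$ be the inclusion of $U_0 = C \setminus \{p_1,\ldots,p_l\}$ in $C$. We regard $F_{B_n}$ as a subsheaf of $\iota_*\iota^*F_{B_n}$, and define a second subsheaf $F_n'$ by
\begin{equation}
\label{eqn:modification}
F_n' = F_{B_n} \ \text{ on } U_0, \qquad F_n' = (1+z_i^{-1}S_i)\,F_{B_n} \ \text{ on } U_i \quad (1 \le i \le l).
\end{equation}
These prescriptions agree on overlaps. The sheaf $F_n'$ is locally isomorphic to $F_{B_n}$, so it is coherent and $B_n$-flat, and its formation commutes with base change. The $F_n'$ are therefore a compatible system of deformations of $F$, and they reduce to the $F_n$ on setting $s = 0$. By (V2), they are induced by a local homomorphism
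\[
\rho : R \to R[[s]].
\]

\begin{lemma}
\label{lem:automorphism}
The map $\gr \rho : G \to \gr R[[s]] = G[s]$ extends to a graded $k$-algebra automorphism $\phi$ of $G[s]$ fixing the variables $s$. For every $x \in G_1$, the difference $\phi(x) - x$ is a $k$-linear form in $s$.
\end{lemma}
\begin{proof}
Let $\rho_0 : R \to R$ be the reduction of $\rho$ modulo $s$. For every tangent vector $v : R \to k[\epsilon]$, the homomorphisms $v \circ \rho_0$ and $v$ induce the same deformation. They are equal by (V1), so $\rho_0$ is the identity on $\fm/\fm^2$. This proves the second claim.

Define $\phi$ to be $\gr\rho$ on $G$ and the identity on the variables $s$. By what we have just shown, $\phi$ is bijective in degree 1. As $G[s]$ is generated in degree 1, the map $\phi$ is surjective. Its graded pieces are endomorphisms of finite-dimensional vector spaces, so it is bijective.
\end{proof}

We may now define a $b \times a$ matrix $M = M(s)$ of linear forms in $s$ by
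\begin{equation}
\label{eqn:M}
\phi(A_1) = A_1 + M(s).
\end{equation}
Such a matrix is called \emph{1-generic} if the linear form $\tau M(s)\sigma$ is nonzero for all nonzero $\sigma \in k^a$ and $\tau \in (k^b)^*$.

\begin{prop}
\label{prop:generic}
The matrix $M$ is 1-generic.
\end{prop}

In the setting of Theorem \ref{thm:moving}, the $F_n$ are sheaves on $X \times \Spec R/\fm^{n+1}$ whose underlying support is $C$. After shrinking $U_i$, we lift $z_i$ to a function on an open subset of $X$ meeting $C$ in $U_i$. Now $r = 1$, so $S_i$ is a scalar and acts on $F_{B_n}$ without any choice of basis. The function $z_i$ acts invertibly on $F_{B_n}$ over $U_i \setminus \{p_i\}$. The map $F_{B_n} \to \iota_*\iota^*F_{B_n}$ is still injective, because $F_{B_n}$ is an iterated extension of copies of $F$. Thus \eqref{eqn:modification} makes sense as it stands, and all the other arguments are unchanged.

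\section{Proof of main theorem from 1-genericity}
\label{sec:proofofmain}
Throughout this section we assume Proposition \ref{prop:generic}. We write $E_\bullet(T)$ for the Eagon--Northcott complex of a $b\times a$ matrix $T$; see Section \ref{sec:EN}.

Let $D \subset \Spec G[s] = \Spec G \times \Aff^m$ be the subscheme defined by the $a \times a$ minors of $A_1 + M$. By \eqref{eqn:M}, the automorphism $\phi$ induces an isomorphism
\begin{equation}
\label{eqn:product}
D \cong \Spec (G/I_1) \times \Aff^m.
\end{equation}

\begin{lemma}
\label{lem:flat}
The projection $D \to \Spec G$ is faithfully flat with geometrically normal fibres, and the complex $E_\bullet(A_1)$ is exact in positive degrees.
\end{lemma}
\begin{proof}
Let $v$ be a closed point of $\Spec G$. The restriction of $E_\bullet(A_1 + M)$ to $\{v\}\times\Aff^m$ is the complex $E_\bullet(\Lambda + M)$, where $\Lambda = A_1(v)$ is a constant matrix. By Proposition \ref{prop:generic} and Lemma \ref{lem:fibres}, this complex is exact in positive degrees, and the fibre $D_v$ is nonempty and normal.

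We use the following form of the local criterion for flatness \cite[Tag 00MI]{Stacks}. Let $B \to B'$ be a local homomorphism of Noetherian local rings, and let $0 \to K_e \to \cdots \to K_0$ be a complex of finite $B'$-modules which are flat over $B$. If the complex is exact in positive degrees after tensoring with the residue field of $B$, then it is exact in positive degrees and $H_0(K_\bullet)$ is flat over $B$.

Every closed point of $\Spec G[s]$ lies over a closed point of $\Spec G$. Applying the criterion at each of them, we find that $E_\bullet(A_1+M)$ is exact in positive degrees and that $D$ is flat over $\Spec G$. The image of $D$ is open and contains all closed points, so the projection is surjective. The set of points of $D$ at which the fibre is geometrically normal is open \cite[12.1.6]{EGA} and contains all closed points, so it is all of $D$.

Finally, $\phi$ carries $E_\bullet(A_1)\otimes_G G[s]$ to $E_\bullet(A_1+M)$. Since $G[s]$ is faithfully flat over $G$, the complex $E_\bullet(A_1)$ is exact in positive degrees.
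\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (\ref{main:cone})]
The claim about $E_\bullet(A_1)$ is contained in Lemma \ref{lem:flat}. Write $E_i = E_i(A)$, and denote the differential by $\partial$. Put $w_0 = 0$ and $w_i = a+i-1$ for $i \ge 1$, and filter $E_i$ by the submodules
\[
E_i^{(n)} = \fm^{n-w_i}E_i,
\]
where nonpositive powers of $\fm$ mean $R$. By (EN1) below, $\partial$ preserves this filtration, and the associated graded complex is $E_\bullet(A_1)$. The exactness of the latter has the following consequence.
\begin{itemize}
\item[($*$)] If $i \ge 1$, $x \in E_i^{(n)}$ and $\partial x \in E_{i-1}^{(n+1)}$, then there is a $y \in E_{i+1}^{(n)}$ such that $x - \partial y \in E_i^{(n+1)}$.
\end{itemize}

Let $x \in E_i$ be a cycle, with $i \ge 1$. Applying ($*$) repeatedly gives elements $y_n \in E_{i+1}^{(n)}$ such that $x - \partial(y_0 + \cdots + y_n) \in E_i^{(n+1)}$ for all $n$. As $R$ is complete, the series $\sum y_n$ converges, and its boundary is $x$. Hence $E_\bullet(A)$ resolves $R/I$.

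Now let $f \in I \cap \fm^n$, and write $f = \partial x$ with $x \in E_1$. After at most $n$ applications of ($*$), which do not change $\partial x$, we may assume that $x \in E_1^{(n)}$. The class of $f$ in $G_n$ therefore lies in $I_1$. Conversely, each minor of $A_1$ is the class in $G_a$ of the corresponding minor of $A$. So $I_1$ is the kernel of the surjection $G \to \gr(R/I)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (\ref{main:hilbert})]
By part (\ref{main:cone}), the complex $E_\bullet(A_1)$ is a graded free resolution of $\gr(R/I)$ over $G$, with $i$-th term generated in degree $w_i$. It follows that
\[
H_{R/I}(t) = \left(\sum_{i=0}^c (-1)^i \rk (E_i)\, t^{w_i}\right) H_R(t),
\]
and Lemma \ref{lem:polynomial} gives the stated formula.

For a local ring $B$, the dimension is the order of the pole of $H_B(t)$ at $t=1$, and the multiplicity is the value of $(1-t)^{\dim B}H_B(t)$ there. The claims about dimension and multiplicity thus follow from
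\[
\sum_{i=0}^{a-1}\binom{b-a+i}{i} = \binom{b}{a-1}.
\]
The resolution $E_\bullet(A)$ is minimal of length $c$, so the claim about depth is the Auslander--Buchsbaum formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (\ref{main:normal})]
For a faithfully flat morphism of Noetherian schemes with normal fibres, the source is reduced if and only if the target is, and likewise for normality \cite[Thm.\ 23.9 and its corollary]{Matsumura}. We apply this to the morphism $D \to \Spec G$ of Lemma \ref{lem:flat}, and to the projection $D \to \Spec (G/I_1)$ given by \eqref{eqn:product}.
\end{proof}

\section{The Eagon--Northcott complex}
\label{sec:EN}
This section is independent of the rest of the paper. References are \cite{EN} and \cite[Sec.\ A2.6]{Eisenbud95}.

\subsection{Description of the complex}
Let $T$ be a $b\times a$ matrix over a Noetherian ring $B$, with $1 \le a \le b$, and let $I(T)$ be its ideal of $a\times a$ minors. As before we put $c = b-a+1$. The Eagon--Northcott complex of $T$ is a complex of nonzero finite free $B$-modules
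\[
0 \to E_c(T) \to \cdots \to E_1(T) \to E_0(T) = B,
\]
whose ranks depend only on $a$ and $b$. It has the following properties.
\begin{itemize}
\item[(EN1)] The entries of $E_1(T) \to E_0(T)$ are the $\binom{b}{a}$ maximal minors of $T$, up to sign. The entries of the other differentials are universal linear forms, with integer coefficients, in the entries of $T$. In particular the complex commutes with ring homomorphisms, and $H_0 = B/I(T)$.
\item[(EN2)] Every minimal prime of $I(T)$ has height at most $c$. If $I(T)$ is a proper ideal of grade $c$, then the complex is exact in positive degrees.
\end{itemize}
If $B$ is a polynomial ring over $k$, then grade equals height. So if $I(T)$ is proper of height $c$, the quotient $B/I(T)$ has a free resolution of length $c$ and is Cohen--Macaulay.

\subsection{The Hilbert series}
Recall that $w_0 = 0$ and $w_i = a+i-1$ for $i \ge 1$.
\begin{lemma}
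\label{lem:polynomial}
We have
\[
\sum_{i=0}^c (-1)^i \rk(E_i)\,t^{w_i} = (1-t)^c\sum_{i=0}^{a-1}\binom{b-a+i}{i}t^i.
\]
\end{lemma}
\begin{proof}
Let $B = k[x_0,\ldots,x_{c-1}]$. Let $T$ be the matrix of multiplication by $x_0 + x_1u + \cdots + x_{c-1}u^{c-1}$, from polynomials in $u$ of degree less than $a$ to those of degree less than $b$. This map is injective at every nonzero point of $\Aff^c$. So $I(T)$ has height $c$, and $E_\bullet(T)$ is a minimal graded free resolution of $B/I(T)$.

By minimality, the $\binom{b}{a}$ minors are linearly independent. The space of forms of degree $a$ has dimension $\binom{c+a-1}{a} = \binom{b}{a}$, and so $I(T) = (x_0,\ldots,x_{c-1})^a$. The Hilbert series of $B/I(T)$ is therefore $\sum_{i<a}\binom{c-1+i}{i}t^i$. Computing it from the resolution instead gives the lemma.
\end{proof}

\section{Proof of 1-genericity}
\label{sec:proofofgeneric}
We now prove Proposition \ref{prop:generic}. Fix nonzero elements
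\[
\sigma \in H^0(F), \qquad \tau \in H^1(F)^* = \Hom(F,\omega).
\]
By Lemma \ref{lem:points}, there is an $i$ such that $\sigma(p_i) \ne 0$ and $\tau(p_i) \ne 0$. We write $p$, $U$ and $z$ for $p_i$, $U_i$ and $z_i$. For an $r \times r$ matrix $N$ over $k$, let $M(N)$ be the value of $M$ at the point of $\Aff^m$ where $S_i = N$ and $S_j = 0$ for $j \ne i$. It suffices to find an $N$ with $\tau M(N)\sigma \ne 0$.

\subsection{Computation of $M(N)\sigma$}
The inclusion $F \subset F(p)$ gives an exact sequence
\begin{equation}
\label{eqn:addpoint}
H^0(F(p)/F) \xrightarrow{\ \delta\ } H^1(F) \to H^1(F(p)) \to 0.
\end{equation}
For a section $\alpha$ of $F(p)$ over $U$, let $[\alpha]$ denote its class in $H^0(F(p)/F)$. Then $\delta[\alpha]$ is represented by the \v{C}ech cocycle $\alpha|_{U\setminus\{p\}}$ for the covering of $C$ by $C\setminus\{p\}$ and $U$.

\begin{lemma}
\label{lem:value}
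We have $M(N)\sigma = \delta[z^{-1}N\sigma]$.
\end{lemma}
\begin{proof}
Let $e : R[[s]] \to k[\epsilon]$ be the homomorphism which kills $\fm$, sends $S_i$ to $\epsilon N$, and sends the other $S_j$ to 0. Put $v = e\circ\rho$. By \eqref{eqn:M}, the matrix $\rho(A)$ has linear part $A_1 + M$, and so $A_1(v) = M(N)$.

The deformation $F_v$ is the pullback of $F_1'$ along $e$. By \eqref{eqn:modification}, it equals $F[\epsilon]$ on $C\setminus\{p\}$ and $(1+\epsilon z^{-1}N)F[\epsilon]$ on $U$. The section $\sigma$ therefore lifts to $\sigma$ on the first open set and to $\sigma + \epsilon z^{-1}N\sigma$ on the second. The connecting homomorphism \eqref{eqn:connecting} sends $\sigma$ to the class of the difference of these lifts divided by $\epsilon$, which is the cocycle $z^{-1}N\sigma$.
\end{proof}

\subsection{Proof of $\tau M \sigma \ne 0$}
Since $\sigma(p) \ne 0$, the vector $N\sigma(p)$ runs through the whole fibre of $F$ at $p$ as $N$ varies. Hence $[z^{-1}N\sigma]$ runs through $H^0(F(p)/F)$. If $\tau M(N)\sigma = 0$ for all $N$, then Lemma \ref{lem:value} gives $\tau\circ\delta = 0$.

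In that case, by \eqref{eqn:addpoint}, the functional $\tau$ factors through $H^1(F(p))$. By the functoriality of duality, the homomorphism $\tau : F \to \omega$ extends to $F(p)$. On $U$ we have $F = z\,F(p)$, so $\tau(F) \subset z\,\omega$ there. This says that $\tau(p) = 0$, contrary to the choice of $p$. Proposition \ref{prop:generic} follows. \qed

\section{1-generic matrices}
\label{sec:onegeneric}
In this section $M(s)$ is any 1-generic $b\times a$ matrix of linear forms on $\Aff^m$, with $1 \le a \le b$. For $\Lambda = 0$ the first lemma is due to Kempf \cite{Kempf}; see also \cite{Eisenbud88}. We need it with an arbitrary constant term.

\begin{lemma}
\label{lem:fibres}
Let $\Lambda$ be a $b \times a$ matrix over $k$, and let $D_\Lambda \subset \Aff^m$ be the scheme defined by the maximal minors of $\Lambda + M(s)$. Then $D_\Lambda$ is nonempty, irreducible and normal of codimension $c$, and $E_\bullet(\Lambda + M)$ is exact in positive degrees.
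\end{lemma}
\begin{proof}
Consider the scheme
\[
Y = \{([\sigma],s) \in \PP^{a-1}\times\Aff^m \mid (\Lambda + M(s))\sigma = 0\}.
\]
For $\sigma \ne 0$, no nonzero functional on $k^b$ kills the image of the linear map $s \mapsto M(s)\sigma$, so this map is surjective. Hence $Y \to \PP^{a-1}$ is a bundle of affine spaces of dimension $m-b$, and $Y$ is nonsingular and irreducible of dimension $m-c$.

The projection $\pi : Y \to D_\Lambda$ is surjective, so $D_\Lambda$ is nonempty and irreducible of dimension at most $m-c$. By (EN2), its dimension is exactly $m-c$, the complex $E_\bullet(\Lambda+M)$ is exact in positive degrees, and $D_\Lambda$ is Cohen--Macaulay.

Let $D' \subset D_\Lambda$ be the closed set where the rank is at most $a-2$. The fibres of $\pi$ over $D'$ have positive dimension. As $\dim Y = \dim D_\Lambda$, the set $\pi^{-1}(D')$ is not all of $Y$, and it follows that $D'$ has codimension at least 2 in $D_\Lambda$.

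Near a point of $D_\Lambda \setminus D'$, row and column operations bring the matrix to the block form
\[
\begin{pmatrix} 1_{a-1} & 0 \\ 0 & f \end{pmatrix},
\]
where $f$ is a column of $c$ functions. Both $D_\Lambda$ and $Y$ are then identified with the zero scheme of $f$. So $D_\Lambda \setminus D'$ is nonsingular, and $D_\Lambda$ is normal by Serre's criterion.
\end{proof}

The second lemma is the classical inequality of Hopf.
\begin{lemma}
\label{lem:hopf}
The entries of $M$ span a space of linear forms of dimension at least $a+b-1$.
\end{lemma}
\begin{proof}
This space is the image of the linear map on $k^a \otimes (k^b)^*$ given by $\sigma\otimes\tau \mapsto \tau M\sigma$. The projectivised kernel of the map is disjoint from the Segre variety $\PP^{a-1}\times\PP^{b-1}$, so the kernel has codimension greater than $a+b-2$.
\end{proof}

\section{Consequences for the compactified Jacobian}
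\label{sec:applications}
In this section $F$ has rank 1. The associated graded ring of a completed tensor product of local $k$-algebras is the tensor product of their associated graded rings. Multiplicities are therefore multiplicative in products, and are preserved by smooth morphisms.

\begin{proof}[Proof of Proposition \ref{prop:explicit}]
Let $Z'$ be the union of $Z$ with distinct nonsingular points outside $Z$, chosen so that its length $n'$ is at least $2g-1$. A deformation of a disjoint union of finite subschemes is a deformation of each of them. So the completion of $C^{[n']}$ at $Z'$ is the product of the completion of $C^{[n]}$ at $Z$ with a nonsingular factor.

For a Gorenstein curve and $n' \ge 2g-1$, Altman and Kleiman \cite{AK} show that the Abel map $C^{[n']} \to J^{-n'}$, which takes a subscheme to its ideal sheaf, is smooth. Writing $\mathcal{I}$ for the ideal sheaf of $Z'$, we get
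\[
\mult_Z C^{[n]} = \mult_{Z'} C^{[n']} = \mult_{\mathcal{I}} J^{-n'}.
\]

Embed $F$ in the sheaf of rational functions on $C$. As $F$ is locally isomorphic to $\mathcal{I}$, there are nonzero rational functions $h_q$ such that $F_q = h_q\mathcal{I}_q$ at every closed point $q$, and we may take $h_q = 1$ for all but finitely many $q$. The modules $h_q\cO_{C,q}$ are the stalks of an invertible sheaf $L$, and $F \cong \mathcal{I}\otimes L$. Tensoring with $L$ is an isomorphism $J^{-n'} \to J^{g-1}$. Hence $\mult_F J^{g-1} = \mult_Z C^{[n]}$, and the first formula follows from \eqref{eqn:RST}.

For the second formula, take $Z$ to be the reduced subscheme $\{q_1,\ldots,q_n\}$. The completion of $C^{[n]}$ at $Z$ is then the product of the completions of $C$ at the points $q_i$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:special} (\ref{special:sing})]
If $a \ge 2$, then $\binom{b}{a-1} \ge 2$, and $W_d$ is singular at $F$ by Proposition \ref{prop:multiplicity}. If $a = 1$, then Theorem \ref{thm:main} (\ref{main:hilbert}) gives $H_{R/I}(t) = (1-t)^cH_R(t)$ and $\dim R/I = \dim R - c$. A local ring $B$ is regular if and only if $H_B(t) = (1-t)^{-\dim B}$, so $R/I$ is regular if and only if $R$ is.
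\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:special} (\ref{special:martens})]
The set $W^j_d$ is a finite union of locally closed strata $\Sigma_a = \{h^0 = a\}$ with $a \ge j+1$. Let $F \in \Sigma_a$. The completion of $\Sigma_a$ at $F$ is cut out in $\Spec R$ by the entries of $A$. Its tangent cone is thus contained in the subscheme $V \subset \Spec G$ cut out by the entries of $A_1$, and $\dim_F\Sigma_a \le \dim V$.

The automorphism $\phi$ identifies $V \times \Aff^m$ with the zero scheme of the entries of $A_1 + M$ in $\Spec G \times \Aff^m$. By Proposition \ref{prop:generic} and Lemma \ref{lem:hopf}, the fibre of this zero scheme over a closed point of $\Spec G$ is either empty or an affine space of dimension at most $m-(a+b-1)$. Hence
\[
\dim_F \Sigma_a \le \dim V \le \dim G - (a+b-1) \le \dim J^d - (a+b-1).
\]
Since $b = a+g-1-d$, we have $a+b-1 = g-d+2(a-1) \ge g-d+2j$, which proves the claim.
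\end{proof}

\end{document}
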